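# Signed harmonic sums at nearly exponential scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak m_N(\tau)$ be the least distance from $\tau$ to a sum $\sum_{n\le N}\pm1/n$. We prove that $\mathfrak m_N(\tau)=\exp(-N/(\log N)^{1+o(1)})$ for almost every $\tau$, the upper bound holding for every $\tau$. We prove a local limit theorem for random signs at the same scale. We also show that completely multiplicative signs approximate every $\tau\ge0$ to within $\exp(-N/(\log N)^{16})$. The previous bound for such signs, at $\tau=0$, was $\exp(-N^{1/3-o(1)})$.

## 1. Introduction

Write $\log_j$ for the $j$-fold iterated logarithm, and put
$$H_N=\sum_{n\le N}\frac1n,\qquad \mathfrak m_N(\tau)=\min_{s_n=\pm1}\Big|\sum_{n\le N}\frac{s_n}{n}-\tau\Big|,\qquad S_f(x)=\sum_{n\le x}\frac{f(n)}n .$$
For a finite set $B$ of positive integers let $E(B)=\{\sum_{n\in S}1/n:S\subseteq B\}$, and let $E_N=E(\{1,\dots,N\})$. The signed harmonic sums are the numbers $H_N-2x$ with $x\in E_N$.

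### Previous results

Bettin, Molteni and Sanna [2] proved $\mathfrak m_N(\tau)\le\exp(-(1/\log4-o(1))(\log N)^2)$ using random signs. In [3] they showed that, for almost every $\tau$, the greedy signs attain exactly this accuracy along a subsequence.

Gambini, Tonon and Zaccagnini [9], crediting Benatar and Nishry, improved the bound to $\exp(-N^{1/3-\varepsilon})$. Klurman, Munsch and Sun [12] obtained $\mathfrak m_N(0)\ll\exp(-c(N/\log N)^{1/3})$. They also constructed a completely multiplicative $f:\mathbb N\to\{\pm1\}$ for which $S_f(N)$ satisfies this bound infinitely often.

For the related problem of approximating $1$ by another element of $E_N$, Tang deduced the bound $\exp(-N/(\log N)^{3+o(1)})$ from work of Liu and Sawhney [14]; see [5, Problem 311].

The number of available sums limits what is possible. Bleicher and Erdős [4] (see also [1]) proved that, for large $N$,
$$\frac{N\log_3N\log_4N}{e\log N}\le\log|E_N|\le\frac{N\log_3N(\log_4N)^2}{\log N}.\tag{1}$$
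Let $K(N)$ be the least $k$ with $|E_k|\ge N$. By (1),
$$K(N)=\frac{\log N\log_2N}{(\log_4N)^{1+o(1)}}.\tag{2}$$

### New results

**Theorem 1.** There is an absolute $c>0$ such that, for all large $N$ and all $|\tau|\le\log N$,
$$\mathfrak m_N(\tau)\le\exp\Big(-\frac{cN}{K(N)}\Big)\le\exp\Big(-\frac{N}{\log N\log_2N}\Big).$$
Consequently, for almost every $\tau$,
$$\mathfrak m_N(\tau)=\exp\big(-N/(\log N)^{1+o(1)}\big).$$

The lower bound in the last formula is immediate from (1). The set of $\tau$ with $\mathfrak m_N(\tau)<1/(N^2|E_N|)$ has measure at most $2/N^2$. By Borel–Cantelli, almost every $\tau$ therefore satisfies
$$\mathfrak m_N(\tau)\ge\exp\big(-N(\log_3N)^{1+o(1)}/\log N\big).$$

**Theorem 2.** For all large $N$ and all $0\le\tau\le\log N/(\log_2N)^3$, there is a completely multiplicative $f:\mathbb N\to\{\pm1\}$ with
$$|S_f(N)-\tau|\le\exp\big(-N/(\log N)^{16}\big).\tag{3}$$
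Moreover, for each $\tau\ge0$ there is a single such $f$ satisfying (3) for infinitely many $N$.

This is optimal apart from the power of $\log N$. Indeed, $S_f(N)$ takes at most $2^{\pi(N)}$ values, so for almost every $\tau$ the error eventually exceeds $\exp(-N/\log N)$. Fixed negative targets cannot be approached, since $S_f(N)\ge-o(1)$ uniformly in $f$ [10].

Next let $s_n$ be independent uniform signs, let $X_N=\sum_{n\le N}s_n/n$, and let $g$ be the density of $X_\infty$.

**Theorem 3.** Uniformly over bounded intervals $I\subset\mathbb R$,
$$\mathbb P(X_N\in I)=\int_Ig(x)\,dx+O\Big(\frac{|I|}N+\exp\Big(-\frac{N}{150\log N\log_2N}\Big)\Big).$$

Theorem 1 comes from a structural result whose order of magnitude is sharp.

**Theorem 4.** If $\ell(N)$ is the length of the longest arithmetic progression in $E_N$, then $\log\ell(N)\asymp N/K(N)$.

The construction also applies to a problem of Bleicher and Erdős. Let $D(b)$ be the least $D$ such that $a/b\in E_D$ for all $1\le a<b$. Liu and Sawhney [14], improving on Yokota, proved $D(b)\ll b\log b\,(\log_2b)^3(\log_3b)^{O(1)}$.

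**Corollary 5.** For large $b$ we have $D(b)\le4b\log b\log_2b\log_3b$. For primes $p$ we have $D(p)=p\log p\,(\log_2p)^{1+o(1)}$.

We do not determine the exact order of $\log\mathfrak m_N(\tau)$: our bounds differ by a factor $(\log_2N)^{1+o(1)}$. We also prove no new lower bound for an individual target such as $\tau=0$.

### Methods and conventions

Section 2 compares nearest multiples of different denominators, an idea of Croot [8], and combines this with a second moment estimate. Section 3 removes primes from a denominator one at a time, as in Croot [7] and Martin [15]. Both sections count collisions modulo primes in the manner of the larger sieve; compare [6].

Theorem 2 needs a different idea, because there is only one free sign per prime. The values of $f$ at small primes determine the weights with which the large primes enter $S_f(N)$. We choose these weights adaptively, and the Plünnecke–Ruzsa inequality shows that some choice always enlarges the set of attainable sums.

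Throughout, $N$ is large, $\|x\|$ is the distance from $x$ to $\mathbb Z$, and $M_n=\operatorname{lcm}(1,\dots,n)$. We use the prime number theorem with its classical error term, together with
$$|\cos\pi x|\le e^{-4\|x\|^2},\qquad M_n=e^{(1+o(1))n},\qquad M_{2j}=\operatorname{lcm}(j+1,\dots,2j)\ge2^j.$$
The next three sections are independent, and each has its own parameters.

## 2. The local limit theorem

Put
$$z=3\log N,\qquad j=\lceil2\log z\rceil,\qquad y=\frac N{8jz},\qquad T=e^{y/3}.$$
Let $\mathcal P$ and $\mathcal Q$ be the sets of primes in $(y,2y]$ and $(z,2z]$. The interval $(2z,4jz]$ contains $(24+o(1))\log N$ primes. Choose from them disjoint sets $\mathcal L_1,\mathcal L_2$, each of size $\lceil2\log N\rceil$. Define
$$\varphi_N(t)=\prod_{n\le N}\cos\frac{\pi t}n,\qquad \psi_0(t)=\prod_{p\in\mathcal P}\prod_{q\in\mathcal Q}\prod_{j<m\le2j}\cos\frac{\pi t}{pqm},\qquad \psi_i(t)=\prod_{p\in\mathcal P}\prod_{\ell\in\mathcal L_i}\cos\frac{\pi t}{p\ell}.$$
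The denominators in $\psi_0,\psi_1,\psi_2$ are distinct and at most $N$. Hence $|\varphi_N|\le|\psi_0\psi_1\psi_2|$.

**Lemma 2.1.** If $N/4\le|t|\le T$, then $|\psi_0(t)|\le\exp(-|\mathcal P||\mathcal Q|/(32j^2))$.

*Proof.* Call $(p,q)$ good if $\|t/(pqm)\|<1/(4j)$ for every $m\in(j,2j]$. Call $p$ good if $(p,q)$ is good for at least three quarters of the $q\in\mathcal Q$.

Suppose $(p,q)$ is good. For each $m\in(j,2j]$, some multiple of $m$ lies at distance less than $1/2$ from $t/(pq)$. These multiples must all coincide. Thus there is an integer $u_{p,q}$ with
$$qM_{2j}\mid u_{p,q},\qquad |t/p-u_{p,q}|<z.$$
Since $M_{2j}>2z$, this integer does not depend on $q$. Call it $u_p$.

If $p$ is good, then $u_p$ is divisible by at least three quarters of the primes in $\mathcal Q$, and $|t-pu_p|<2yz<N/4$. For two good primes $p,p'$, the difference $pu_p-p'u_{p'}$ is thus divisible by at least half of the primes in $\mathcal Q$. Their product is at least $z^{|\mathcal Q|/2}=N^{3/2+o(1)}$, so the difference is zero.

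There is therefore one integer $u$, divisible by every good $p$, with $|t-u|<N/4$. In particular $u\ne0$. If at least half of $\mathcal P$ were good, then $|u|\ge y^{|\mathcal P|/2}=e^{(1/2+o(1))y}$, contradicting $|t|\le T$.

So at least $|\mathcal P||\mathcal Q|/8$ pairs are not good. Each contributes a factor at most $e^{-1/(4j^2)}$ to $|\psi_0(t)|$. ∎

**Lemma 2.2.** For $i=1,2$ we have $\int_{-T}^T\psi_i(t)^2\,dt\le(\log N)^{3|\mathcal P|}$.

*Proof.* Let $W=\prod_{\ell\in\mathcal L_i}\ell$, so that $\log W\ll\log N\log_2N$. Let
$$a=W\sum_{\ell\in\mathcal L_i}\frac{\xi_\ell-\xi'_\ell}{\ell},$$
where the $\xi_\ell,\xi'_\ell$ are independent and uniform on $\{0,1\}$. Then $a$ is an integer, $|a|\le W$, and $\mathbb P(a=0)=2^{-|\mathcal L_i|}\le1/N$. A nonzero value of $a$ has at most $\log W/\log y$ prime factors in $\mathcal P$. Therefore
$$\sum_{p\in\mathcal P}p\,\mathbb P(p\mid a)\le|\mathcal P|+\frac{2y\log W}{\log y}\le|\mathcal P|(\log N)^2.\tag{4}$$

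Take independent copies $a_p$ of $a$, and put $Y=\sum_{p\in\mathcal P}a_p/(pW)$. Then $\psi_i(t)^2=\mathbb E\,e^{2\pi itY}$. This function has period $\Pi=W\prod_{p\in\mathcal P}p>2T$, and its integral over a period is $\Pi\,\mathbb P(Y=0)$. The equation $Y=0$ forces $p\mid a_p$ for every $p$. By (4) and the arithmetic–geometric mean inequality,
$$\int_{-T}^T\psi_i(t)^2\,dt\le W\prod_{p\in\mathcal P}p\,\mathbb P(p\mid a)\le W(\log N)^{2|\mathcal P|}\le(\log N)^{3|\mathcal P|}.\qquad∎$$

**Proof of Theorem 3.** We have $|\mathcal Q|/j^2\asymp\log N/(\log_2N)^3$. The two lemmas and Cauchy–Schwarz therefore give
$$\int_{N/4\le|t|\le T}|\varphi_N(t)|\,dt\le e^{-|\mathcal P|}\ll1/N.$$
For $|t|\le N/4$, the factors with $2|t|\le n\le4|t|$ show that $|\varphi_N(t)|\ll2^{-|t|}$. The infinite product $\varphi_\infty$ obeys this bound for all $t$, so $g$ exists and is bounded. Moreover,
$$|\varphi_N(t)-\varphi_\infty(t)|\le|\varphi_N(t)|\sum_{n>N}\Big(1-\cos\frac{\pi t}n\Big)\ll|\varphi_N(t)|\frac{t^2}N.$$
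It follows that $\int_{-T}^T|\varphi_N-\varphi_\infty|\ll1/N$.

The Selberg majorant and minorant [17] are continuous integrable functions $F^-\le1_I\le F^+$ with $\|F^\pm-1_I\|_1=2/T$ and with Fourier transforms supported in $[-T/2,T/2]$. Since $\mathbb E\,e^{2\pi i\xi X_N}=\varphi_N(2\xi)$, Fourier inversion gives
$$\mathbb EF^\pm(X_N)=\int F^\pm g+O\Big(\frac{|I|+1/T}N\Big)=\int_Ig+O\Big(\frac{|I|}N+\frac1T\Big).$$
Finally, $\log T\sim N/(144\log N\log_2N)$. ∎

## 3. Arithmetic progressions

A rational number with denominator prime to $p$ has a well-defined residue modulo $p$. If $p>\sqrt n$ is prime and $x=\sum_{m\in S}1/m\in E_n$, then
$$px\equiv\sum_{m:\,pm\in S}\frac1m\pmod p,\tag{5}$$
and the right side belongs to $E_{\lfloor n/p\rfloor}$.

Put $F(n)=\log|E_n|$, with $F(0)=0$. Then $0\le F(n)-F(n-1)\le\log2$, with equality on the right when $n$ is prime. We first need a regularity property, which follows from the recursion of Bleicher and Erdős.

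**Lemma 3.1.** For large $n$ we have $F(3n)\ge2F(n)$.

*Proof.* Let $u=\frac12\log n$ and consider the primes $p\in(n/u,n]$. Their sets of multiples up to $n$ are disjoint, so the residues in (5) can be chosen independently. Also $E_{\lfloor n/p\rfloor}$ injects into $\mathbb Z/p\mathbb Z$, because $M_mH_m<p$ for $m\le u$.

Two elements of $E_n$ with the same residues differ by a fraction whose denominator divides the $(n/u)$-smooth part of $M_n$. That part is $\exp(O(n/\log n))$. Hence
$$F(n)=\sum_{n/u<p\le n}F(\lfloor n/p\rfloor)+O\Big(\frac n{\log n}\Big).$$
The sum equals $\sum_{m\le u}(F(m)-F(m-1))(\pi(n/m)-\pi(n/u))$, and $F(\lfloor u\rfloor)\pi(n/u)\ll n/\log n$. The function
$$G(n)=\sum_{m\le\frac12\log n}\frac{F(m)-F(m-1)}m$$
is nondecreasing, and its terms with $m$ prime show that it tends to infinity. Thus $F(n)\sim nG(n)/\log n$, which proves the lemma. ∎

For the rest of this section put
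$$k=3K(N),\qquad y=\frac N{16k},$$
and let $\mathcal P$ be the set of primes in $(y,2y]$. Lemma 3.1 gives $|E_k|\ge N^2$, and (2) gives $k=\log N(\log_2N)^{1+o(1)}$.

**Lemma 3.2.** There is a set $\mathcal M$ of integers in $(2k,8k]$ such that all but $o(|\mathcal P|)$ primes $p\in\mathcal P$ satisfy
$$\sum_{n\in\mathcal M}\|v\bar n/p\|^2>\log k\qquad(0<v<p),\tag{6}$$
where $\bar n$ is the inverse of $n$ modulo $p$.

*Proof.* Let $j=\lfloor\sqrt{\log k}\rfloor$ and $z=2k/j$. Let $\mathcal Q$ be the set of primes in $(z,2z]$, and take
$$\mathcal M=\{qm:q\in\mathcal Q,\ j<m\le2j\}.$$

Suppose (6) fails for $(v,p)$. Choose $w$ with $pw\equiv v\pmod{M_{8k}}$, and let $\rho_n$ be a residue of $w$ modulo $n$ of least absolute value. The reciprocity relation $v\bar n/p+w/n\equiv v/(pn)\pmod1$ gives
$$|\rho_n|\le8k\|v\bar n/p\|+1.$$
At most $|\mathcal Q|/2$ elements of $\mathcal M$ have $\|v\bar n/p\|^2>2\log k/|\mathcal Q|$. So at least half of the $q\in\mathcal Q$ satisfy
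$$|\rho_{qm}|\le Y:=\sqrt z\,(\log k)^2\qquad\text{for all }m\in(j,2j].\tag{7}$$

For such a $q$, the $\rho_{qm}$ are congruent modulo $q$, and $2Y<q$. They therefore have a common value, which is congruent to $w$ modulo both $q$ and $M_{2j}$. Once $w\bmod M_{2j}$ is known, there are thus at most $3Y2^{-j}$ possibilities for $w\bmod q$.

Let $s$ be the least integer with $z^s>4y^2$. Then $s\sim2\log N/\log_2N$ and $|\mathcal Q|/s=(\log k)^{1/2+o(1)}$. Record the residue $w\bmod M_{2j}$, a set of $s$ primes $q$ satisfying (7), and the residues of $w$ modulo these primes.

This record determines $p$. Indeed, if $(v',p')$ has the same record, then $vp'-v'p$ is divisible by an integer exceeding $4y^2$. So $v/p=v'/p'$, whence $p=p'$. The number of records is at most
$$M_{2j}\binom{|\mathcal Q|}s(3Y2^{-j})^s\le k\,z^{s/2}\big(3(\log k)^32^{-j}\big)^s\le2ky\sqrt z\;2^{-s}=o(|\mathcal P|).\qquad∎$$

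**Lemma 3.3.** For all but $o(|\mathcal P|)$ primes $p\in\mathcal P$, the set $E_{8k}$ represents every residue modulo $p$.

*Proof.* Let $B$ be the set of $n\le k$ with even $2$-adic valuation. The sets $B$ and $\{2n:n\in B\}$ are disjoint, lie in $[1,2k]$, and together contain $1,\dots,k$. Hence $|E(B)|^2\ge|E_k|\ge N^2$.

Let $a,a'$ be independent and uniform on $E(B)$. If $a\neq a'$, then $M_k(a-a')$ is a nonzero integer of size at most $e^{2k}$. Therefore
$$\sum_{p\in\mathcal P}p\,\mathbb P(a\equiv a'\bmod p)\le2y\Big(\frac{|\mathcal P|}N+\frac{2k}{\log y}\Big)\ll k|\mathcal P|.$$
So all but $o(|\mathcal P|)$ primes satisfy both (6) and $p\,\mathbb P(a\equiv a'\bmod p)\le k^2$. Fix such a prime.

Let $b$ be the reciprocal sum of an independent uniformly random subset of $\mathcal M$. Then $Z=a+a'/2+b$ lies in $E_{8k}$. Write $\hat Z(v)=\mathbb E\,e^{2\pi iv(Z\bmod p)/p}$, and similarly for $a$ and $b$. By (6), $|\hat b(v)|\le k^{-4}$ for $v\ne0$. Cauchy–Schwarz and Parseval give
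$$\sum_{v\ne0}|\hat Z(v)|\le k^{-4}\sum_{v}|\hat a(v)|^2\le k^{-2}<1.$$
By Fourier inversion, $Z$ takes every residue with positive probability. ∎

Let $\mathcal P^*$ be the set of primes supplied by Lemma 3.3. Choose $h$ with $N/2<2^h\le N$, and put
$$Q=2^h\prod_{p\in\mathcal P^*}p,\qquad\text{so that}\qquad\log Q\asymp y\asymp N/K(N).$$

**Proposition 3.4.** There is a set $\mathcal R\subseteq\{1,\dots,N\}$, containing $1$ and $2$, such that $\sum_{n\in\mathcal R}1/n\ll\log_2N$ and $E(\mathcal R)$ contains every multiple of $1/Q$ in $[\frac14,1]$.

*Proof.* Choose $\nu$ with $k^2<2^\nu\le2k^2$. In this proof $q$ runs over the odd prime powers exactly dividing $M_{8k}$. Let $\mathcal R$ consist of the integers
$$pm\quad(p\in\mathcal P^*,\ m\le8k),\qquad 2^iq\quad(1\le i\le\nu),\qquad 2^i\quad(0\le i\le h).$$
These are distinct and at most $N$, and their reciprocal sum is $O(\log k)$.

Let $x\in[\frac14,1]$ with $Qx\in\mathbb Z$. For each $p\in\mathcal P^*$ choose $e_p\in E_{8k}$ with $e_p\equiv px\pmod p$. Then $x_1=x-\sum_pe_p/p$ has denominator dividing $\operatorname{lcm}(2^h,M_{8k})$. Also $0\le x-x_1\le|\mathcal P|H_{8k}/y=o(1)$.

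For each $q$ choose $0\le d_q<q$ with $d_q\equiv2^\nu qx_1\pmod q$. The binary expansion of $d_q$ writes $d_q/(2^\nu q)$ as a sum of distinct fractions $1/(2^iq)$ with $1\le i\le\nu$. The number $x_2=x_1-\sum_qd_q/(2^\nu q)$ has denominator dividing $2^h$, and $0\le x_1-x_2\le8/k$. Thus $0<x_2\le1$, and its binary expansion completes the representation. ∎

**Proof of Theorem 1.** By symmetry assume $0\le\tau\le\log N$. Then $x=(H_N-\tau)/2$ lies in $[\frac14,H_N/2]$. Subtract from $x$ the reciprocals of integers $n\le N$ outside $\mathcal R$, one at a time, stopping as soon as the remainder is at most $1$. These reciprocals are at most $\frac13$ and have total $H_N-O(\log_2N)$, so the process stops with a remainder in $[\frac14,1]$.

By Proposition 3.4, $x$ is within $1/Q$ of $E_N$. Hence $\mathfrak m_N(\tau)\le2/Q$. The second inequality of the theorem follows from (2). ∎

**Proof of Theorem 4.** Proposition 3.4 gives the lower bound. For the upper bound, write $K=K(N)$ and take a progression in $E_N$ of length greater than $N$, with difference $a/b$ in lowest terms.

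Suppose a prime $p>2N/K$ divides $b$. As $x$ runs over the progression, $px$ takes every residue modulo $p$. By (5), $|E_{\lfloor K/2\rfloor}|\ge p>N/K$. But $|E_n|$ doubles at each prime $n\in(K/2,K)$, and there are $\gg K/\log K$ such primes. Hence $|E_{K-1}|\ge K|E_{\lfloor K/2\rfloor}|>N$, contrary to the definition of $K$.

Thus $b$ divides the $(2N/K)$-smooth part of $M_N$, and so $\log b\ll N/K$. The progression has at most $1+bH_N$ terms. ∎

**Proof of Corollary 5.** We use the classical reduction to practical numbers, due to Erdős (see [6]). Take $N=\lfloor\log b\log_2b\log_3b\rfloor$. By (2), $Q\ge2b$ for large $b$.

If consecutive divisors of $n$ have ratio at most $2$, the same is true of $pn$ for every prime $p\le2n$. It is therefore true of $Q$, and of $2^hd$ for every $N$-smooth $d$. Subtracting divisors greedily, we see that every $t/d\in[0,1)$ with $d$ being $N$-smooth is a sum of distinct unit fractions with denominators dividing $2^hd$. This settles the case of $N$-smooth $b$.

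Otherwise choose $d\mid Q$ with $2b\le d<4b$, and an integer $u\in[d/2,d]$ with $u\equiv ad\pmod b$. Then
$$\frac ab=\frac td+\frac1b\cdot\frac ud,\qquad t=\frac{ad-u}b\in[0,d).$$
The first term has a representation with $N$-smooth denominators at most $4bN$. By Proposition 3.4, the second has one whose denominators are multiples of $b$ and at most $bN$. The two sets of denominators are disjoint, so $D(b)\le4bN$.

The lower bound for primes is the argument of [4]. If $D(p)<p^2$, then (5) shows that $E_{\lfloor D(p)/p\rfloor}$ represents every residue modulo $p$. Hence $D(p)\ge pK(p)$. ∎

## 4. Completely multiplicative signs

### 4.1. Tools

We use three published results.

* **Plünnecke–Ruzsa** [16]. For finite nonempty sets in an abelian group,
$$|B_1+\dots+B_h|\le|A|\prod_{i=1}^h\frac{|A+B_i|}{|A|}.$$
* **Lev** [13]. Let $C_1,\dots,C_V\subseteq[0,l]$ be sets of at least $n\ge3$ integers, none contained in an arithmetic progression of difference greater than $1$. If $V\ge2\lceil(l-1)/(n-2)\rceil$, then $C_1+\dots+C_V$ contains $V(n-1)$ consecutive integers.
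* **Haselgrove** [11]. There is an integer $k_0$ with $S_\lambda(k_0)<0$, where $\lambda$ is the Liouville function.

Fix a rational $\delta>0$. For a finite nonempty $A\subset\mathbb Q$ and $\eta>0$, put
$$\mu(A)=\operatorname{meas}\big(A+[0,\delta)\big),\qquad\Delta_\eta(A)=\max\Big(0,\ \log\frac{\eta}{2\mu(A)}\Big).$$
The notation $cA$ always means $\{ca:a\in A\}$. Note that $\mu$ is translation invariant and that $\mu(cA)\ge\mu(A)$ for $c\ge1$.

**Lemma 4.1.** If $\mu(B_1+\dots+B_h)\ge\eta$, then for every $A$,
$$\frac1h\sum_{i=1}^h\Delta_\eta(A+B_i)\le\Big(1-\frac1h\Big)\Delta_\eta(A).$$

*Proof.* Choose $M$ so that $\delta$ and all the sets lie in $M^{-1}\mathbb Z$, and let $I=[0,\delta)\cap M^{-1}\mathbb Z$. Then $\mu(A)=|A+I|/M$, and $|A+I+I|\le2|A+I|$. Apply Plünnecke–Ruzsa to the set $A+I$ with summands $I,B_1,\dots,B_h$. This gives
$$\eta\le2\mu(A)\,e^{a_1+\dots+a_h},\qquad a_i=\log\frac{\mu(A+B_i)}{\mu(A)}\ge0.$$
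Write $\Delta=\Delta_\eta(A)$. Then $\sum a_i\ge\Delta$, and hence $\sum\min(a_i,\Delta)\ge\Delta$. Since $\Delta_\eta(A+B_i)=\Delta-\min(a_i,\Delta)$, the lemma follows. ∎

**Lemma 4.2.** Let $n_1,\dots,n_s$ be pairwise coprime positive integers, and let $R\ge6\max n_i$. The sums $\sum c_i/n_i$ with integers $0\le c_i\le R$ include all multiples of $1/\prod n_i$ in some interval with integer endpoints and length at least $\frac R2\sum1/n_i$.

*Proof.* Put $m_i=\lfloor R/n_i\rfloor-1$, and let $x\in[s,\sum m_i]$ be such a multiple. By the Chinese remainder theorem, $x=m+\sum c_i'/n_i$ with $0\le c_i'<n_i$ and an integer $0\le m\le\sum m_i$. Write $m=\sum t_i$ with $0\le t_i\le m_i$, and take $c_i=c_i'+t_in_i$. The interval has length at least $\sum(R/n_i-3)\ge\frac R2\sum1/n_i$. ∎

**Lemma 4.3.** If $f:\mathbb N\to\{\pm1\}$ is completely multiplicative and $\sum_{f(p)=1}p^{-3/4}\le C$, then $S_f(x)\ll_C(\log x)^{-2}$ for $x\ge2$.

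*Proof.* We have $f=\lambda*\beta$, where $\beta$ is multiplicative and $\beta(p^a)=1+f(p)$ for $a\ge1$. The hypothesis gives $\sum\beta(d)d^{-3/4}\ll_C1$. Now
$$S_f(x)=\sum_{d\le x}\frac{\beta(d)}dS_\lambda(x/d),$$
and $S_\lambda(t)\ll(\log2t)^{-2}$ by the prime number theorem. The terms $d\le\sqrt x$ contribute $O_C((\log x)^{-2})$, and the others contribute $O_C(x^{-1/8})$. ∎

### 4.2. Proof of Theorem 2

Fix $z_0\ge k_0$ and prescribe $f(p)$ for $p\le z_0$, subject to $f(p)=-1$ for $p\le k_0$. We show that, for all $N$ large in terms of $z_0$, these values extend to a function satisfying (3). This proves the first assertion. The second follows by iterating, each time taking $z_0$ to be the preceding $N$. Implied constants may depend on $z_0$.

**Parameters.** Write $L=\log N$ and set
$$k=\lfloor L^3\rfloor,\quad r=\Big\lceil\frac L{\log k}\Big\rceil,\quad J=4r\lceil L\rceil,\quad U=12k\lceil L\rceil,\quad V=\lceil L^5\log L\rceil,$$
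$$D=\lfloor NL^{-33/2}\rfloor,\qquad\sigma=\frac{Dk}N\sim L^{-27/2},\qquad\delta=\frac1{\lceil\exp(2N/L^{16})\rceil}.$$

Since $Jr=o(k/\log k)$, we can choose sets $\mathcal Q_1,\dots,\mathcal Q_J$ of $r$ primes each in $(k,2k]$, with every element of $\mathcal Q_j$ smaller than every element of $\mathcal Q_{j+1}$. Let $k_j=\max\mathcal Q_j$.

The interval $(N/(k_j+1),N/k_j]$ contains $\gg N/L^7$ primes, while $VUD=o(N/L^7)$. Choose in it disjoint sets of primes $P_{j,1},\dots,P_{j,V}$, each of size $UD$. Call all these primes *reserved*.

Reserved primes exceed $\sqrt N$. Changing $f(p)$ from $-1$ to $1$ at a prime $p\in P_{j,v}$ therefore adds exactly $2w_j/p$ to $S_f(N)$, where
$$w_j=S_f(k_j).$$
These changes add up independently. The set of total changes obtainable from reserved primes is thus
$$A=A_1+\dots+A_V,\qquad A_v=\sum_{j=1}^J2w_jE(P_{j,v}).\tag{8}$$
It depends only on the values of $f$ at primes up to $2k$. We shall choose those values so that $A$ is very dense in an interval.

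**Step 1: an auxiliary set is large.** For a set $P\subseteq P_{j,v}$, let $B(P)=\sum_{q\in\mathcal Q_j}q^{-1}E(P)$. We claim that
$$\mu(B(P_{j,v}))\ge r\sigma/6.\tag{9}$$

First suppose $|P|=D$, and put $W=\prod_{q\in\mathcal Q_j}q\ge N$. The sum of $12k$ copies of $B(P)$ consists of the numbers
$$\sum_{p\in P}\frac1p\sum_{q\in\mathcal Q_j}\frac{c_{p,q}}q,\qquad0\le c_{p,q}\le12k.$$
By Lemma 4.2, the values of each inner sum include a translate of $\{c/W:0\le c\le2rW\}$. Apply Lemma 4.2 again, to the primes of $P$ with $R=2rW$. It shows that the sumset contains a progression with difference $1/(W\prod_{p\in P}p)\le N^{-D/2}\le\delta$, spanning a length at least $r\sum_{p\in P}1/p\ge r\sigma$. So the sumset has $\mu\ge r\sigma$.

Lemma 4.1, with all $12k$ summands equal to $B(P)$, now gives
$$\Delta_{r\sigma}(C+B(P))\le\Big(1-\frac1{12k}\Big)\Delta_{r\sigma}(C)$$
for every finite nonempty $C\subset\mathbb Q$. Split $P_{j,v}$ into $U$ sets of size $D$, and apply this $U$ times, starting from $C=\{0\}$. Since $\Delta_{r\sigma}(\{0\})\le N$, we get $\Delta_{r\sigma}(B(P_{j,v}))\le Ne^{-L}=1$. As $2e<6$, this proves (9).

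**Step 2: choosing the weights.** Start with $f(p)=-1$ for all $p>z_0$. For $j=1,\dots,J$ in turn, we shall switch at most one prime of $\mathcal Q_j$ to $+1$.

Let $w$ be the value of $S_f(k_j)$ before stage $j$. A prime $q\in\mathcal Q_j$ has no other multiple up to $2k$, and it exceeds $k_1,\dots,k_{j-1}$. So we can give $w_j$ any of the values $w$ or $w+2/q$ with $q\in\mathcal Q_j$, without changing the earlier weights. Let $\omega_1,\dots,\omega_{2r}$ list the $r$ numbers $w+2/q$ and $r$ copies of $w$.

The set $-E(P)$ is a translate of $E(P)$. Hence
$$2(w+2/q)E(P)+2wE(P)$$
contains a translate of $(4/q)E(P)$. Summing over $q$, the set $\sum_{i=1}^{2r}2\omega_iE(P_{j,v})$ contains a translate of $4B(P_{j,v})$. By (9) it has $\mu\ge\eta:=r\sigma/6$, for every $v$.

Let $A_v^{(j)}$ be the sum of the first $j$ terms of $A_v$ in (8), with $A_v^{(0)}=\{0\}$. Apply Lemma 4.1 to each $A_v^{(j-1)}$ and sum over $v$. We find one index $i$ such that the choice $w_j=\omega_i$ gives
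$$\sum_{v=1}^V\Delta_\eta(A_v^{(j)})\le\Big(1-\frac1{2r}\Big)\sum_{v=1}^V\Delta_\eta(A_v^{(j-1)}).$$
Make this choice. After $J$ stages the sum is at most $VNe^{-2L}\le1$. Therefore
$$\mu(A_v)\ge r\sigma/36\qquad(1\le v\le V).\tag{10}$$

Let $f_0$ be the resulting function. At most $J$ primes were switched, and $Jk^{-3/4}\ll1$. Lemma 4.3 therefore gives
$$|w_j|\le1\quad(1\le j\le J),\qquad S_{f_0}(N)\ll L^{-2}.\tag{11}$$

**Step 3: filling an interval.** Every reserved prime has $1/p\ll k/N$. By (11), the elements of each $A_v$ are $O(JU\sigma)$, and those of $A$ are $O(VJU\sigma)=O(L^{-2})$.

Choose $M$ with $M\delta\ge2$ such that $\delta$ and all the $A_v$ lie in $M^{-1}\mathbb Z$. Put
$$C_v=MA_v+\{0,1,\dots,M\delta-1\}.$$
Each $C_v$ contains two consecutive integers, and by (10) it has at least $n=\lceil Mr\sigma/36\rceil$ elements. After translation it lies in $[0,l]$, where $l\ll MJU\sigma$. Since $l/n\ll JU/r\ll L^5=o(V)$, Lev's theorem applies.

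Dividing by $M$, we obtain an interval $\mathcal I$ of length $\sigma$ such that
$$\operatorname{dist}(x,A)\le V\delta\le\exp(-N/L^{16})\qquad\text{for all }x\in\mathcal I.\tag{12}$$
In particular, every point of $\mathcal I$ is $O(L^{-2})$.

**Step 4: reaching the target.** Call a prime *free* if it lies in $(L^{15},N]$ and is not reserved. Let $\mathcal F$ be the family of completely multiplicative $\pm1$-valued functions that agree with $f_0$ at all other primes. They all give the same set $A$. By (8) and (12), it suffices to find $f\in\mathcal F$ with $S_f(N)\in\tau-\mathcal I$.

Changing one free prime changes $S_f(N)$ by at most $2H_N/L^{15}<\sigma$. So it is enough to find members of $\mathcal F$ with values on either side of $\tau-\mathcal I$. Passing from one to the other a prime at a time, we cannot jump over that interval.

For the lower side we use Haselgrove's theorem, as in [10, 12]. Starting from $f_0$, switch all primes in $(N/(k_0+1),N/k_0]$ to $+1$. These primes are free. By (11), the resulting function satisfies
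$$S_f(N)=O(L^{-2})+2S_\lambda(k_0)\sum_{N/(k_0+1)<p\le N/k_0}\frac1p\le-\frac{c_1}L$$
for a constant $c_1>0$. Since $\tau\ge0$, this lies below $\tau-\mathcal I$.

For the upper side set $f(p)=1$ at every free prime. We have $1*f\ge0$ and
$$NS_f(N)+N\ge\sum_{n\le N}(1*f)(n).$$
Call an integer *rough* if it has no prime factor up to $L^{15}$. Let $m\in(1,N^{1/3}]$ be rough, and let $p\in(\sqrt N,N/m]$ be prime. Every prime factor of $mp$ lies in $(L^{15},N/L^{15})$ and is therefore free. Hence $(1*f)(mp)=2d(m)$, where $d$ is the divisor function. These products $mp$ are distinct, so
$$S_f(N)+1\gg\frac1L\sum_{\substack{1<m\le N^{1/3}\\ m\text{ rough}}}\frac{d(m)}m\ge\frac1L\Bigg(\Big(\sum_{\substack{a\le N^{1/6}\\ a\text{ rough}}}\frac1a\Big)^2-1\Bigg).$$
The sum over $a$ is at least $\prod_{p\le L^{15}}(1-1/p)\sum_{n\le N^{1/6}}1/n\gg L/\log L$. Thus $S_f(N)\gg L/(\log L)^2$. Since $\tau\le L/(\log L)^3$, this lies above $\tau-\mathcal I$, and the proof is complete. ∎

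## References

1. S. Bettin, L. Grenié, G. Molteni, C. Sanna, *A lower bound for the number of Egyptian fractions*, arXiv:2509.10030.
2. S. Bettin, G. Molteni, C. Sanna, *Small values of signed harmonic sums*, C. R. Math. Acad. Sci. Paris 356 (2018), 1062–1074.
3. S. Bettin, G. Molteni, C. Sanna, *Greedy approximations by signed harmonic sums and the Thue–Morse sequence*, Adv. Math. 366 (2020), 107068.
4. M. N. Bleicher, P. Erdős, *Denominators of Egyptian fractions II*, Illinois J. Math. 20 (1976), 598–613.
5. T. F. Bloom, *Erdős Problems*, erdosproblems.com.
6. T. F. Bloom, W. van Doorn, *Optimal bounds for the length and number of unit fraction representations*, arXiv:2611.33241.
7. E. S. Croot, *On unit fractions with denominators in short intervals*, Acta Arith. 99 (2001).
8. E. S. Croot, *On a coloring conjecture about unit fractions*, Ann. of Math. 157 (2003).
9. A. Gambini, R. Tonon, A. Zaccagnini, *Signed harmonic sums of integers with $k$ distinct prime factors*, Rend. Semin. Mat. Univ. Politec. Torino 78 (2020).
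10. A. Granville, K. Soundararajan, *Negative values of truncations to $L(1,\chi)$*, Clay Math. Proc. 7 (2007).
11. C. B. Haselgrove, *A disproof of a conjecture of Pólya*, Mathematika 5 (1958).
12. O. Klurman, M. Munsch, Y.-C. Sun, *Small values of signed harmonic sums and logarithmic means of multiplicative functions*, arXiv:2605.04694.
13. V. F. Lev, *Consecutive integers in high-multiplicity sumsets*, Acta Math. Hungar. 129 (2010).
14. Y. P. Liu, M. Sawhney, *On further questions regarding unit fractions*, arXiv:2404.07113.
15. G. Martin, *Denser Egyptian fractions*, Acta Arith. 95 (2000).
16. I. Z. Ruzsa, *An application of graph theory to additive number theory*, Scientia Ser. A 3 (1989).
17. J. D. Vaaler, *Some extremal functions in Fourier analysis*, Bull. Amer. Math. Soc. 12 (1985).
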